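\documentclass{article}
\usepackage{amsmath,amssymb}

\title{Level and Gorenstein $h$-vectors of large socle degree: an asymptotic characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\qed{\ \ $\Box$}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\sub}[1]{\par\smallskip\noindent{\it #1}}

\begin{document}

\maketitle

\section{Introduction}

We study the Hilbert functions of standard graded artinian algebras $A=\bigoplus_{i=0}^eA_i$ over an infinite field $K$ of any characteristic. Assuming $A_e\neq 0$, we call $e$ the {\it socle degree} of $A$ and $(1,h_1,\dots,h_e)$, with $h_i=\dim_KA_i$, its {\it $h$-vector}. The {\it embedding dimension} is $h_1$. The {\it socle} is the ideal of elements killed by $A_1$; its dimension is the {\it type}, and its Hilbert function is the {\it socle-vector}. The algebra is {\it level} if its socle is $A_e$, and {\it Gorenstein} if moreover $h_e=1$. For a vector $h$ and a number $N$, we write $h+N$ for the vector obtained by adding $N$ to every entry.

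\medskip
The basic question is which $h$-vectors are compatible with a given socle. The compressed algebras of Iarrobino $[Ia]$ and Fr\"oberg and Laksov $[FL]$ supply the largest one in many cases. Zanello $[Za]$ showed that a largest one need not exist. He also pointed out that progress beyond three variables depends on understanding the Gorenstein $h$-vectors whose first half is not differentiable (that is, whose first difference violates Macaulay's bound).

Complete answers are classical for level algebras in two variables $[Ia]$ and for Gorenstein algebras in three $[St]$. In any number of variables, a symmetric vector with differentiable first half is Gorenstein ($[Ha]$, $[CI]$). However, Gorenstein $h$-vectors need not be unimodal ($[St]$, $[BI]$), and they can have any number of valleys $[Bo1]$. Migliore, Nagel and Zanello $[MNZ]$ determined asymptotically their least possible entries when $e$ is fixed and $h_1$ grows. See $[GHMS]$ for the level case.

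The work closest to ours is that of S\"oderberg $[So]$. He described by linear inequalities the $h$-vectors of level {\it modules} over a given polynomial ring, {\it up to an unspecified multiple}. He assumed the conjectures of $[BS]$, which were later proved by Eisenbud and Schreyer $[ES]$. His theorem does not say which vectors occur themselves, and it gives no existence statement for algebras.

\medskip
In this paper we give a numerical condition which, for large socle degree, is both necessary and sufficient up to a lower order additive constant. The condition depends on the order of magnitude $H$ of the entries, and not on the embedding dimension. If $e^k\ll H\ll e^{k+1}$ for an integer $k\geq 2$, it consists of S\"oderberg's inequalities for $k+1$ variables, which we write as
$$(i+1)(e-i+k)(h_{i+1}-2h_i+h_{i-1})\leq (k-1)\bigl(kh_i+(e-2i)(h_i-h_{i-1})\bigr),$$
together with one inequality at each end of the range of degrees considered.

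In Section 3 we remove the multiple from S\"oderberg's theorem. {\it Every} integer solution of his inequalities becomes the $h$-vector of a level module once a constant of order $e^k$ is added to its entries. The same then holds for level algebras and, if the solution is symmetric, for Gorenstein algebras.

Section 4 contains the main result, Theorem 4.1. It concerns the degrees between $\varepsilon e$ and $(1-\varepsilon )e$, and a constant $N$ which is an arbitrarily small fraction of $H$. If $h$ is level, in any embedding dimension, then $h+N$ satisfies the inequalities. Conversely, if $h$ satisfies them, then $h+N$ is attained exactly by a level algebra, and by a Gorenstein algebra when $h$ is symmetric. The embedding dimension of these algebras stays bounded as $e$ grows.

In Section 5 we allow the socle to lie in several degrees. For non-integral $\gamma >2$, we decide when the numbers $\lfloor e^{\gamma }\varphi (i/e)\rfloor $ form an $h$-vector with prescribed socle degrees. Apart from the cases of equality, the answer is a linear differential inequality for $\varphi $.

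The characterization is asymptotic, not exact. It leaves open the transitional sizes, where $H$ is comparable to an integral power of $e$, and it does not determine the least embedding dimension in which a given vector occurs.

\section{Preliminary results}

Fix an integer $k\geq 2$. Let $P=K[x_0,\dots,x_k]$, and put
$$p(i)=\dim_KP_i=\binom{i+k}{k},\qquad q(i)=p(i)-p(i-1)=\binom{i+k-1}{k-1},$$
both being 0 for $i<0$. In Sections 2 and 3, the constants implied by $O(\cdot )$ depend only on $k$.

Following Boij $[Bo2]$, a non-zero finite dimensional graded module $M=\bigoplus_{i=0}^dM_i$ is {\it level of socle degree $d$} if it is generated by $M_0$ and its socle is $M_d$. Its $h$-vector is $(\dim M_0,\dots,\dim M_d)$.

\hd{Definition-Remark 2.1.} For a real vector $g=(g_0,\dots,g_d)$, $d\geq 1$, set $g_{-1}=g_{d+1}=0$ and
\begin{align*}
D_i(g)={}&k(k-1)g_i+(i+k)(d-i+1)(g_i-g_{i-1})\\
&+(i+1)(d-i+k)(g_i-g_{i+1}).
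\end{align*}
We say that $g$ is {\it $k$-concave} if $D_i(g)\geq 0$ for $i=0,\dots,d$. These vectors form a convex cone, which is stable under reversing the order of the entries. The conditions for $i=0$ and $i=d$ are $g_1\leq (k+1)g_0$ and $g_{d-1}\leq (k+1)g_d$. We can also write
\begin{equation}\label{second}
\begin{split}
D_i(g)={}&(k-1)\bigl(kg_i+(d-2i)(g_i-g_{i-1})\bigr)\\
&-(i+1)(d-i+k)(g_{i+1}-2g_i+g_{i-1}).
\end{split}
\end{equation}
If $(g_{i-1},g_i)$ is a multiple of $(p(i-1),p(i))$, then $(i+k)(g_i-g_{i-1})=kg_i$, whence
\begin{equation}\label{junction}
D_i(g)=(d-i+k)\bigl(kg_i-(i+1)(g_{i+1}-g_i)\bigr).
\end{equation}
This vanishes if $(g_{i-1},g_i,g_{i+1})$ is a multiple of $(p(i-1),p(i),p(i+1))$.

\hd{Lemma 2.2.} Let $g$ be $k$-concave and $E=d+k+1$. For $0\leq i\leq d+1$ put
$$a_i=\frac{(d-i+k+1)g_i-(d-i+1)g_{i-1}}{E},\qquad b_i=\frac{(i+k)g_{i-1}-ig_i}{E}.$$
Reversing $g$ replaces $a_i$ by $b_{d+1-i}$. Moreover:
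\begin{itemize}
\item[$i)$] $a_i-b_i=g_i-g_{i-1}$ and $(i+k)a_i+(d-i+1)b_i=kg_i$; also $a_0=g_0$ and $E\sum a_i=(k+1)\sum g_i$;
\item[$ii)$] $(i+1)a_{i+1}\leq (i+k)a_i$ for $0\leq i\leq d$, and all the $a_i$, $b_i$, $g_i$ are non-negative;
\item[$iii)$] $-kg_i/(d-i+1)\leq g_i-g_{i-1}\leq kg_{i-1}/i$ for $1\leq i\leq d$;
\item[$iv)$] if $d\geq 2$, deleting the first or the last entry of $g$ leaves a $k$-concave vector.
\end{itemize}

\hd{Proof.} The statement on reversal and part $i)$ are direct computations. Since
$$Ea_i=kg_i+(d-i+1)(g_i-g_{i-1}),\qquad Ea_{i+1}=kg_i+(d-i+k)(g_{i+1}-g_i),$$
we have $D_i(g)=E\bigl((i+k)a_i-(i+1)a_{i+1}\bigr)$. As $a_{d+1}=0$, all the $a_i$ are non-negative. So are the $b_i$, by reversal, and then the $g_i$, by $i)$. This proves $ii)$, and $iii)$ restates $a_i\geq 0$ and $b_i\geq 0$.

Let $g'=(g_1,\dots,g_d)$. Then $D_0(g')\geq 0$ by $iii)$. For $2\leq i\leq d$ we have $D_{i-1}(g')=E\bigl((i+k-1)a_i-ia_{i+1}\bigr)$, which is non-negative by $ii)$, because $i(i+k)\leq (i+1)(i+k-1)$. The last entry is treated by reversal.\qed

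\hd{Definition-Remark 2.3.} Call $f=(f_0,\dots,f_d)$ {\it $X$-small} if its entries, its $d$ first differences and its $d-1$ second differences are at most $Xd^k$, $Xd^{k-1}$ and $Xd^{k-2}$ in absolute value, respectively. Then $D_i(f)=O(Xd^k)$ for $0<i<d$, by (\ref{second}). Adding $N$ to $f$ increases these $D_i$ by $k(k-1)N$, and it increases $(k+1)f_0-f_1$ and $(k+1)f_d-f_{d-1}$ by $kN$. Hence {\it $f+N$ is $k$-concave as soon as $N/(Xd^k)$ exceeds a constant depending only on $k$}.

The vectors $(p(i))_i$ and $(p(i+1))_i$ are $O(1)$-small. Since $k\geq 2$, so is any vector with entries in $[-1,1]$.

\hd{Theorem 2.4} (S\"oderberg, Eisenbud--Schreyer). The $h$-vector of a level $P$-module is $k$-concave.

\hd{Proof.} This is $[So]$, Thm. 4.7, combined with $[ES]$. Since the inequalities appear there as determinants, we derive the form used here.

Let $d$ be the socle degree and $E=d+k+1$. By $[ES]$, Thm. 0.2, the Betti table is a positive combination of the tables of finite length modules with pure resolutions. Their degree sequences must have the form $0=d_0<d_1<\dots<d_{k+1}=E$. By the Herzog--K\"uhl formula, it is thus enough to consider
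$$g_i=\sum_{j=0}^{k+1}(-1)^jp(i-d_j)\prod_{l\neq j}|d_l-d_j|^{-1}.$$
Let $\rho (t)=q(t)-q(t-1)$ be the Hilbert function of a polynomial ring in $k-1$ variables. We have $kp(t)=(t+k)q(t)$ and $(k-1)q(t)=(t+1)\rho (t+1)$. It follows that the expression (\ref{second}), evaluated on the function $i\mapsto p(i-s)$, equals $-s(E-s)\rho (i+1-s)$. Therefore
$$D_i(g)=\sum_{j=1}^{k}(-1)^{j-1}\rho (i+1-d_j)\prod_{1\leq l\leq k,\ l\neq j}|d_l-d_j|^{-1}.$$
Up to a positive factor, this is the dimension in degree $i+1$ of a finite length module in $k-1$ variables having a pure resolution with degree sequence $(d_1,\dots,d_k)$. Such a module exists by $[ES]$, Thm. 0.1.\qed

\hd{Remark 2.5.} Let $M$ be a finitely generated module over a standard graded ring $R$, generated in degree 0, with $M_d\neq 0$. Factor out $M_{>d}$ and, for each $i\leq d$, the elements $u\in M_i$ with $R_{d-i}u=0$. The result is level of socle degree $d$, and we call it the {\it level quotient of $M$ in degree $d$}. It agrees with $M$ in degree $i\leq d$ whenever $M$ has no socle in the degrees $i,\dots,d-1$.

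When $R=P$, Theorem 2.4 and Lemma 2.2, $iii)$, applied to these quotients, recover the known fact that $\dim M_i/p(i)$ is non-increasing in $i$.

\hd{Theorem 2.6} (Eakin--Sathaye). Let $M$ be a finitely generated module over a standard graded $K$-algebra, generated in degree 0. Suppose that $\dim M_v<\binom{v+k+1}{k+1}$ for some $v\geq 1$. Then, for general linear forms $\ell_0,\dots,\ell_k$, we have $M_i=\sum_j\ell_jM_{i-1}$ for all $i\geq v$.

\hd{Proof.} For cyclic $M$ see $[EaS]$, or $[HT]$, Thm. 2.1; a proof via Green's hyperplane restriction theorem is in $[Ca]$. In general, $M$ is a finite sum of cyclic submodules generated in degree 0, and each of them satisfies the hypothesis.\qed

\medskip
Finally, we recall some standard constructions. Here $B\ltimes M$ denotes the algebra $B\oplus M$ in which $M$ is an ideal of square zero.

\hd{Proposition 2.7.}
\begin{itemize}
\item[$i)$] Let $M$ be a level module of socle degree $d$ over a standard graded algebra $B$. Suppose that $M$ is faithful, or that $B$ is level of socle degree $d+1$. Then $B\ltimes M(-1)$ is a level algebra of socle degree $d+1$. In the first case its type is $\dim M_d$.
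\item[$ii)$] (Stanley) If $(1,f_0,\dots,f_d)$ is a level $h$-vector, then
$$(1,f_0+f_d,f_1+f_{d-1},\dots,f_d+f_0,1)$$
is a Gorenstein $h$-vector.
\item[$iii)$] If $(1,h_1,\dots,h_{e-1},1)$ is Gorenstein, $e\geq 2$, then so is $(1,h_1+1,\dots,h_{e-1}+1,1)$.
\item[$iv)$] In a fiber product over $K$ of algebras of positive socle degree, the socle-vectors add, and so do the $h$-vectors in positive degrees.
\end{itemize}

\hd{Proof.} For $i)$, the algebra is generated by $B_1\oplus M_0$. An element $(b,u)$ lies in its socle exactly when $B_1b=0$, $bM=0$ and $B_1u=0$. For $ii)$, take the trivial extension of the level algebra by its graded dual, shifted so as to be generated in degree 1; see $[St]$ and $[MNZ]$, Lemma 3.5. For $iii)$, add the $e$-th divided power of a new variable to the generator of the inverse system. For $iv)$, the maximal ideal of the fiber product is the direct sum of those of the factors.\qed

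\section{Level modules: existence up to an additive constant}

In this section we prove a converse to Theorem 2.4 in which the differences $g_i-g_{i-1}$ are attained exactly. The second part of the statement will be used in Section 4 to bound the embedding dimension.

\hd{Theorem 3.1.} Let $g=(g_0,\dots,g_d)$, $d\geq 2$, be a $k$-concave vector of integers, and let $N\geq (2k+5)(d+1)^k$ be an integer. Then:
\begin{itemize}
\item[1).] $g+N$ is the $h$-vector of a level $P$-module.
\item[2).] Suppose that the entries of $g+N$ are at most $H$, and let $1\leq v<d/2$ be an integer. Then there is a level $P$-module $M$ of socle degree $d$ such that $\dim M_i=g_i+N$ for $v\leq i\leq d-v$, while $\dim M_0$ and $\dim M_d$ are $O(H/v^k)$.
\end{itemize}

\hd{Corollary 3.2.} There is a constant $C$, depending only on $k$, with the following property. For every $g$ as above and every integer $N\geq Cd^k$, the vector $(1,g_0+N,\dots,g_d+N)$ is the $h$-vector of a level algebra. If $g$ is symmetric, then $(1,g_0+N,\dots,g_d+N,1)$ is a Gorenstein $h$-vector.

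\medskip
The module will come from one collection of points, divided into subsets in two different ways. The first division governs the growth of the $h$-vector, and the second its decay. We need three lemmas.

Put $n=d+1$ and fix a subset $G\subset K$ with $n$ elements. Let $\Omega $ be a finite set with a map $\pi :\Omega \to G^k$. A {\it block} is a non-empty subset $Z\subset \Omega $ on which $\pi $ is injective. Let $V_i(Z)\subset K^{\Omega }$ be the space of functions which vanish outside $Z$, and which are given on $Z$ by a polynomial of degree at most $i$ in the coordinates $y_1,\dots,y_k$ of $\pi $. We say that $Z$ is {\it full in degree $i$} if $\dim V_i(Z)=|Z|$. We use the same terms for subsets of $G^m$, for any $m$.

Given two partitions $\mathcal A$ and $\mathcal B$ of $\Omega $ into blocks, set
$$U_i=\bigoplus_{Z\in \mathcal A}V_i(Z),\qquad W_i=\Bigl(\bigoplus_{Y\in \mathcal B}V_{d-i}(Y)\Bigr)^{\perp },$$
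where $\perp $ refers to the standard bilinear form on $K^{\Omega }$.

\hd{Lemma 3.3.} The space $M=\bigoplus_{i=0}^d(U_i+W_i)/W_i$ is either zero or a level $P$-module of socle degree $d$. Moreover, $\dim M_0\leq |\mathcal A|$ and $\dim M_d\leq |\mathcal B|$.

\hd{Proof.} Let $x_j$ act as multiplication by $y_j$, where $y_0=1$. These operators commute and are self-adjoint, and $V_{i+1}(Z)=\sum_jy_jV_i(Z)$ for $i\geq 0$. Hence $U_{i+1}=\sum_jy_jU_i$. For the same reason, when $i<d$, a function $f$ lies in $W_i$ if and only if $y_jf\in W_{i+1}$ for all $j$. So $M$ is a module generated in degree 0, with no socle below degree $d$. Finally, $U_0$ has dimension $|\mathcal A|$ and $W_d$ has codimension $|\mathcal B|$.\qed

\medskip
A {\it lex set} in $m$ variables is a set $\Theta $ of monomials of degree at most $d$ whose complement spans a lex ideal of $K[y_1,\dots,y_m]$, where $y_1>\dots>y_m$. Write $\Theta =\bigsqcup_{j=0}^dy_1^j\Theta_j$; the {\it slices} $\Theta_j$ are lex sets in $y_2,\dots,y_m$. A {\it $\Theta $-configuration} is a subset of $G^m$ of the form $\bigsqcup_j\{c_j\}\times Z_j$, where $c_0,\dots,c_d$ is any ordering of $G$ and $Z_j$ is any $\Theta_j$-configuration. For $m=0$, it is empty or a point, according as $\Theta $ is empty or $\{1\}$.

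These sets are instances of the configurations of $[GMR]$ and $[GHS]$, whose Hilbert functions are well known. We include the short argument.

\hd{Lemma 3.4.} If $Z$ is a $\Theta $-configuration, then $\dim V_i(Z)$ is the number of monomials of $\Theta $ of degree at most $i$.

\hd{Proof.} We use induction on $m$ and $|\Theta |$, and may assume that $m\geq 1$, $\Theta \neq \emptyset $ and $i\geq 0$. Write $\Theta =\Theta_0\sqcup y_1\Theta '$ and $Z=(\{c_0\}\times Z_0)\sqcup Z'$. Then $\Theta '$ is a lex set and $Z'$ is a $\Theta '$-configuration. The restriction $V_i(Z)\to V_i(Z_0)$ is onto, and its kernel contains $(y_1-c_0)V_{i-1}(Z')$. It suffices to show that this is the whole kernel.

Suppose that $\Theta_0$ contains every monomial of degree at most $i$ in $y_2,\dots,y_m$. By induction, no non-zero polynomial of degree at most $i$ in these variables vanishes on $Z_0$. Hence a polynomial of degree at most $i$ vanishing on $\{c_0\}\times Z_0$ is divisible by $y_1-c_0$, as required. Otherwise, by the lex property, $\Theta $ contains no monomial of degree $i$ or more which is divisible by $y_1$. Then $Z'$ is full in degree $i-1$ by induction, and the conclusion is again clear.\qed

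\medskip
The freedom in ordering $G$ lets us spread any number of configurations almost evenly, by the usual greedy rule for balancing loads.

\hd{Lemma 3.5.} For every finite list of lex sets $\Theta^1,\Theta^2,\dots$ in $m$ variables, there are $\Theta^t$-configurations $Z^t$ such that, for all $s$ and all $z\in G^m$,
$$\Bigl|\,\#\{t\leq s: z\in Z^t\}-n^{-m}\sum_{t\leq s}|Z^t|\,\Bigr|\leq m.$$

\hd{Proof.} The case $m=0$ is trivial. For $m\geq 1$ we assign the slices of $\Theta^1,\Theta^2,\dots$, in turn, to the $n$ hyperplanes $y_1=c$, $c\in G$. The {\it load} of a hyperplane is the total size of the slices it has received so far. At each step we match the slices, in decreasing order of size, with the hyperplanes, in increasing order of load.

Any two loads always differ by at most $n^{m-1}$. Indeed, if loads $L\leq L'$ receive slices of sizes $u\geq u'$, then the new difference $(L'-L)-(u-u')$ is a difference of two numbers in $[0,n^{m-1}]$. So every load stays within $n^{m-1}$ of the average load.

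Now apply induction to the list of slices received by each hyperplane. After $s$ steps, the number of sets containing $z$ is within $m-1$ of $n^{1-m}$ times the load of the hyperplane through $z$. The latter number is within 1 of $n^{-m}\sum_{t\leq s}|Z^t|$.\qed

\hd{Proof of Theorem 3.1.} 1). Notice that $p(i)\leq n^k$ and $q(i)\leq n^{k-1}$ for $i\leq d$. Let $\sigma =2n^{k-1}$. With the notation of Lemma 2.2, put
$$\bar a_i=\lceil a_i\rceil +\sigma \quad (0\leq i\leq d),\qquad \bar b_i=\lceil b_i\rceil +\sigma \quad (1\leq i\leq d+1),$$
and $\bar a_{d+1}=\bar b_0=0$. Since $a_0=g_0$ and $a_i-b_i=g_i-g_{i-1}$ are integers,
\begin{equation}\label{sum}
\sum_{j=0}^i(\bar a_j-\bar b_j)=g_i+\sigma \qquad (0\leq i\leq d).
\end{equation}
For $1\leq t\leq \bar a_0$ define
$$\bar a_i^t=\min \bigl\{q(i),\ \max \{0,\ \bar a_i-(t-1)q(i)\}\bigr\}.$$

\sub{Claim.} We have $\sum_t\bar a_i^t=\bar a_i$, and for each $t$ there is a lex set $\Theta^t$ in $k$ variables with exactly $\bar a_i^t$ monomials of degree $i$, for $i=0,\dots,d$.

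\sub{Proof of claim.} For $0\leq i<d$, Lemma 2.2, $ii)$ gives
$$(i+1)\bar a_{i+1}\leq (i+k)(\bar a_i-\sigma )+(i+1)(\sigma +1)\leq (i+k)\bar a_i-(k-1)q(i),$$
where we used $\sigma -q(i)\geq n^{k-1}\geq i+1$. Since $(i+1)q(i+1)=(i+k)q(i)$, this means that
$$\frac{\bar a_{i+1}}{q(i+1)}\leq \frac{\bar a_i}{q(i)}-\frac{k-1}{i+k}.$$
In particular $\bar a_i\leq \bar a_0q(i)$, which gives the first assertion. Suppose that $x=\bar a_i^t/q(i)$ is less than 1. Then
$$\frac{\bar a_{i+1}}{q(i+1)}-(t-1)\leq x-\frac{k-1}{i+k}\leq x\,\frac{i+1}{i+k}=\frac{\bar a_i^t}{q(i+1)},$$
so that $\bar a_{i+1}^t\leq \bar a_i^t$. Thus the sequence $(\bar a_i^t)_i$ starts with 1, never exceeds $q(i)$, and is non-increasing from the first degree in which it falls below $q(i)$. By Macaulay's theorem (see $[St]$), it is the Hilbert function of a quotient of $K[y_1,\dots,y_k]$ by a lex ideal. This proves the claim.

\smallskip
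Apply Lemma 3.5 to the $\Theta^t$, listed in {\it decreasing} order of $t$, to obtain configurations $Z^t\subset G^k$. Let $0\leq i\leq d$. By Lemma 3.4,
\begin{equation}\label{left}
\sum_t\dim V_i(Z^t)=\sum_{j\leq i}\bar a_j,
\end{equation}
and $Z^t$ fails to be full in degree $i$ exactly when $t\leq \lceil \bar a_{i+1}/q(i+1)\rceil $. So the $Z^t$ which are full in degree $i$ form an initial part of the list. Let $S_i$ be the sum of their sizes. Each of the other sets contributes at most $p(i)$ to (\ref{left}), and $p(i)/q(i+1)=(i+1)/k$. Hence
$$S_i\geq \sum_{j\leq i}\bar a_j-\frac{i+1}{k}\,\bar a_{i+1}-n^k.$$

Repeat the construction for the reverse of $g$, that is, for the sequence $\bar b_{d+1},\dots,\bar b_1$, but now list the lex sets in {\it increasing} order of $t$. We obtain configurations $Y^t$ with
\begin{equation}\label{right}
\sum_t\bigl(|Y^t|-\dim V_{d-i}(Y^t)\bigr)=\sum_{j\leq i}\bar b_j.
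\end{equation}
The $Y^t$ which are {\it not} full in degree $d-i$ are those with $t\leq \lceil \bar b_i/q(d-i+1)\rceil $, again an initial part of the list. The sum $T_i$ of their sizes satisfies
$$T_i\leq \sum_{j\leq i}\bar b_j+\frac{d-i+1}{k}\,\bar b_i+n^k.$$

By Lemma 2.2, $(i+1)a_{i+1}+(d-i+1)b_i\leq kg_i$. Together with (\ref{sum}), this yields
$$T_i-S_i\leq -(g_i+\sigma )+g_i+\frac{(n+1)(\sigma +1)}{k}+2n^k\leq 3n^k.$$
For the last step, note that $k\geq 2$ and $(n+1)(\sigma +1)/2-\sigma =n^k-n^{k-1}+(n+1)/2\leq n^k$. Lemma 3.5 now shows that, for every $i$ and every $z\in G^k$,
\begin{equation}\label{supply}
\begin{split}
&\#\{t: z\in Y^t,\ Y^t\text{ not full in degree }d-i\}\\
&\qquad \leq 2k+3+\#\{t: z\in Z^t,\ Z^t\text{ full in degree }i\}.
\end{split}
\end{equation}

Let $\Omega $ be the disjoint union of the sets $Z^t$ and of $N-\sigma $ further elements. Define $\pi $ by the inclusion on each $Z^t$, and distribute the further elements over $G^k$ as evenly as possible. At least $2k+3$ of them lie over each point. Let $\mathcal A$ consist of the $Z^t$ and of the further elements, taken as singletons.

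We build $\mathcal B$ in steps $i=1,\dots,d$. At step $i$, consider the $Y^t$ which are full in degree $d-i+1$ but not in degree $d-i$. For each point $z$ of each such set, choose an element of $\pi^{-1}(z)$ which has not been chosen before, and whose block in $\mathcal A$ is full in degree $i$. This is possible by (\ref{supply}), because the left-hand side counts all the choices over $z$ in the steps $1,\dots,i$. In this way each $Y^t$ with more than one point is lifted to a block of $\Omega $. These blocks, together with the remaining elements taken as singletons, form $\mathcal B$.

A function in $W_i$ vanishes on the blocks of $\mathcal B$ which are full in degree $d-i$. So it is supported on the elements chosen in the steps $1,\dots,i$. These lie in blocks of $\mathcal A$ which are full in degree $i$, and therefore $W_i\subset U_i$. By (\ref{left}), (\ref{right}) and (\ref{sum}), the module of Lemma 3.3 has, in degree $i$, dimension
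$$\dim U_i-\dim W_i=N-\sigma +\sum_{j\leq i}\bar a_j-\sum_{j\leq i}\bar b_j=g_i+N.$$

\smallskip
2). We keep $\Omega $ and change the partitions. Since $H\geq N\geq n^k$, Lemma 2.2, $i)$ gives $|\Omega |=N-\sigma +\sum \bar a_j=O(H)$. By Lemma 3.5, each fiber of $\pi $ has at most $|\Omega |/n^k+k+1=O(H/n^k)$ elements.

Cut $G$ into at most $\lceil kn/v\rceil $ pieces of size at most $\lceil v/k\rceil $. The products of $k$ pieces, which we call {\it boxes}, partition $G^k$, and there are $O((n/v)^k)$ of them. By Lagrange interpolation in each variable, any subset of a box is full in degree $v-1$. Consequently, every subset of $\Omega $ can be partitioned into $O(H/v^k)$ blocks which are full in degree $v$.

Repartition in this way the union of those blocks of $\mathcal A$ which are full in degree $v$. This does not change $U_i$ for $i\geq v$. The number of the other blocks is
$$\Bigl\lceil \frac{\bar a_{v+1}}{q(v+1)}\Bigr\rceil \leq 1+\frac{g_v}{p(v)}+\frac{\sigma +1}{q(v+1)}=O(H/v^k),$$
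because $(v+1)a_{v+1}\leq kg_v$. Treat $\mathcal B$ in the same manner; this does not change $W_i$ for $i\leq d-v$. Both partitions now have $O(H/v^k)$ blocks, and Lemma 3.3 completes the proof.\qed

\hd{Proof of Corollary 3.2.} Let $N_0=(2k+5)(d+1)^k$. If $C$ is large, then the vector with entries $g_i+N-p(i+1)-N_0$ is $k$-concave, by Definition-Remark 2.3. Theorem 3.1 gives a level module $M$ with $\dim M_i=g_i+N-p(i+1)$. The first assertion follows from Proposition 2.7, $i)$, with $B=P/(x_0,\dots,x_k)^{d+2}$.

Let $g$ be symmetric. Choose $\eta \in \{0,1\}$ so that the middle entry of $u=g+N-\eta $, if there is one, is even. Define the {\it half} $f$ of $u$ by $f_i=\lfloor u_i/2\rfloor $ for $i\leq d/2$ and $f_i=\lceil u_i/2\rceil $ for $i>d/2$. Then $f_i+f_{d-i}=u_i$, and $f$ differs from $g/2+N/2$ by at most 1 in each entry. After enlarging $C$, Definition-Remark 2.3 and the first assertion show that $(1,f_0,\dots,f_d)$ is level. Now use Proposition 2.7, $ii)$, followed by $iii)$ if $\eta =1$.\qed

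\hd{Example 3.6.} Let $1\leq v<d/2$. Take $\Omega =G^k$, let $\mathcal A$ have a single block, and let $\mathcal B$ be the partition into boxes. Then $W_i=0$ for $i\leq d-v+1$. Thus Lemma 3.3 gives a level quotient $F$ of $P$, of socle degree $d$ and type $O((d/v)^k)$, with $F_i=P_i$ for $i\leq d-v+1$.

\section{Level and Gorenstein algebras: characterization in large socle degree}

Let $1\leq w<e/2$. We call $h=(h_w,\dots,h_{e-w})$ a {\it $k$-concave segment} if
\begin{equation}\label{main}
\begin{split}
(i+1)(e-i+k)&(h_{i+1}-2h_i+h_{i-1})\\
&\leq (k-1)\bigl(kh_i+(e-2i)(h_i-h_{i-1})\bigr)
\end{split}
\end{equation}
for $w<i<e-w$, and
\begin{equation}\label{ends}
(w+1)(h_{w+1}-h_w)\leq kh_w,\qquad (w+1)(h_{e-w-1}-h_{e-w})\leq kh_{e-w}.
\end{equation}
By (\ref{second}) and (\ref{junction}), such a segment extends to a real $k$-concave vector $(g_0,\dots,g_e)$, by setting
\begin{equation}\label{extend}
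g_i=h_w\,p(i)/p(w),\qquad g_{e-i}=h_{e-w}\,p(i)/p(w)\qquad (0\leq i\leq w).
\end{equation}
We say that an algebra $A$ {\it attains} $h$ if it has socle degree $e$ and $\dim A_i=h_i$ for $w\leq i\leq e-w$.

\hd{Theorem 4.1.} Fix $k\geq 2$, $0<\varepsilon <1/2$ and $0<\delta <1$. There are positive constants $C$, $c$ and $r$, depending only on $k$, $\varepsilon $ and $\delta $, with the following property. Let $e$ be a positive integer, let $w=\lceil \varepsilon e\rceil $, and suppose that
$$Ce^k\leq H\leq ce^{k+1}.$$
Let $h=(h_w,\dots,h_{e-w})$ have integer entries in $[0,H]$, and let $N$ be any integer with $\delta H\leq N\leq H$. Then:
\begin{itemize}
\item[1).] If $h$ is attained by a level algebra, of any type and embedding dimension, then $h+N$ is a $k$-concave segment.
\item[2).] If $h$ is a $k$-concave segment, then $h+N$ is attained by a level algebra whose type and embedding dimension are at most $r$.
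\item[3).] If $h$ is a symmetric $k$-concave segment, then $h+N$ is attained by a Gorenstein algebra of embedding dimension at most $r$.
\end{itemize}

The hypothesis forces $e\geq C/c$, so in the proofs we may assume that $e$ is as large as we need. The algebras of Corollary 3.2 have very large embedding dimension. The next proposition allows us to bound it.

\hd{Proposition 4.2.} Fix $k$, $\varepsilon $ and $\delta $ as above. There are positive constants $C$, $c$ and $r$ with the following property. Suppose that $Cd^k\leq H\leq cd^{k+1}$, that $f=(f_0,\dots,f_d)$ has integer entries at most $H$, and that $f-\delta H$ is $k$-concave. Then there is a level algebra $L$ of socle degree $d+1$, with type and embedding dimension at most $r$, such that $\dim L_{i+1}=f_i$ for $\varepsilon d\leq i\leq (1-\varepsilon )d$.

\hd{Proof.} We will choose $C\geq 1$ large in terms of $k$ and $\delta $. Put
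$$m=\lfloor H/(Cd^k)\rfloor ,\qquad v=\lceil \varepsilon d\rceil .$$
Then $Cd^k\leq H/m\leq 2Cd^k$. Taking $c$ small ensures that $m\leq v<d/2$.

Write $f=f^1+\dots+f^m$, where the $f^s$ are integer vectors with $|f_i^s-f_i/m|\leq 1$. Let $N_0=(2k+5)(d+1)^k$. The vector with entries $f_i^s-p(i)-p(i+1)-N_0$ is the sum of $(f-\delta H)/m$, of the constant $\delta H/m\geq \delta Cd^k$, and of an $O(1)$-small vector. Hence it is $k$-concave if $C$ is large.

Apply Theorem 3.1, 2) to this vector with $N=N_0$, and take the direct sum with the module $F$ of Example 3.6. We get level $P$-modules $M^1,\dots,M^m$ of socle degree $d$ such that:
\begin{itemize}
\item[$i)$] $\dim M_i^s=f_i^s-p(i+1)$ for $v\leq i\leq d-v$;
\item[$ii)$] no non-zero form of degree at most $d-v+1$ annihilates $M^s$;
\item[$iii)$] $\dim M_0^s$ and $\dim M_d^s$ are at most an integer $t$ depending only on $k$, $\varepsilon $ and $\delta $.
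\end{itemize}

We now place these modules on disjoint linear subspaces of ${\bf P}^{2k+1}$. Let $R=P[z_0,\dots,z_k]$, choose distinct $\lambda_1,\dots,\lambda_m\in K$, and define maps of $P$-algebras $\phi_s:R\to P$ by $z_j\mapsto \lambda_sx_j$. Then
\begin{equation}\label{onto}
(\phi_1,\dots,\phi_m):R_j\to P_j^{\oplus m}\quad \text{is onto for }j\geq m-1.
\end{equation}
Indeed, take a monomial $\mu \in P_j$, and replace $l$ of its factors by the corresponding $z$'s, where $0\leq l<m$. The image of the new monomial is $(\lambda_s^l\mu )_s$, and the Vandermonde matrix $(\lambda_s^l)$ is invertible.

View $M^s$ as an $R$-module through $\phi_s$, and let $M=\bigoplus_sM^s$. Choose $u_1,\dots,u_t\in M_0$ whose components span each $M_0^s$. Choose also linear forms $\psi_1,\dots,\psi_t$ on $M_d$ whose restrictions span the dual of each $M_d^s$. Define submodules $M'$ and $M''$ of $M$ by
$$M'=\sum_lRu_l,\qquad M''_j=\{u\in M_j:\psi_l(R_{d-j}u)=0\text{ for all }l\}.$$
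By (\ref{onto}), $M'_j=M_j$ for $j\geq m-1$. By (\ref{onto}) and the fact that each $M^s$ is level, $M''_j=0$ for $j\leq d-m+1$. The module $Q=(M'+M'')/M''$ is generated in degree 0, and has no socle below degree $d$ by the definition of $M''$. So $Q$ is level, $\dim Q_0$ and $\dim Q_d$ are at most $t$, and $Q_i=M_i$ for $v\leq i\leq d-v$.

Let $B=R/{\rm Ann}(Q)$ and $v\leq j\leq d-v+1$. Since $M''_j=0$, a form $\xi \in R_j$ annihilates $Q$ if and only if $\xi u_l=0$ for all $l$. This means that $\phi_s(\xi )M^s=0$ for all $s$, or equivalently, by $ii)$, that $\phi_s(\xi )=0$ for all $s$. Hence $\dim B_j=m\,p(j)$, by (\ref{onto}).

By Proposition 2.7, $i)$, the algebra $L=B\ltimes Q(-1)$ is level, of type at most $t$ and embedding dimension at most $2k+2+t$. For $v\leq i\leq d-v$ we have
$$\dim L_{i+1}=m\,p(i+1)+\sum_s\bigl(f_i^s-p(i+1)\bigr)=f_i,$$
as desired.\qed

\hd{Proof of Theorem 4.1.} 1). In this part, implied constants depend on $k$ and $\varepsilon $. Let $A$ be a level algebra attaining $h$, and write $h_i=\dim A_i$ in all degrees.

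\sub{Claim.} Let $1\leq v\leq w$, and suppose that $h_v$ and $h_{e-v}$ are less than $\binom{v+k+1}{k+1}$. Then $(h_v,\dots,h_{e-v})$, indexed from 0 to $e-2v$, is a $k$-concave vector. Moreover, $h_{v+j}/p(j)$ and $h_{e-v-j}/p(j)$ are non-increasing for $0\leq j\leq e-v$.

\sub{Proof of claim.} The dual module $\omega $, with $\omega_j={\rm Hom}_K(A_{e-j},K)$, is generated in degree 0 because $A$ is level. Let $P$ act on $A$ through $k+1$ general linear forms. By Theorem 2.6, the $P$-modules $A_{\geq v}$ and $\omega_{\geq v}$ are generated in degree $v$. The second assertion thus follows from Remark 2.5. The statement on $\omega $ means, dually, that no non-zero element of $A_i$ with $i<e-v$ is killed by $P_1$. Hence $A_{\geq v}/A_{>e-v}$ is, after a shift, a level $P$-module, and Theorem 2.4 proves the claim.

\smallskip
If $c$ is small, then $H<\binom{w+k+1}{k+1}$, so the claim applies with $v=w$. It shows that every entry of the $h$-vector of $A$ is at most $Hp(e-w)/p(e-2w)$, hence at most $C_0H$ for some $C_0=O(1)$.

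Now let $v$ be the least integer with $v^{k+1}\geq (k+1)!\,C_0H$. Then $v=O(H^{1/(k+1)})$, so $v/e=O(c^{1/(k+1)})$, and we may assume that $v\leq w/2$. The claim applies to this $v$ as well. By Lemma 2.2, $iii)$,
$$-\frac{kh_i}{e-v-i+1}\leq h_i-h_{i-1}\leq \frac{kh_{i-1}}{i-v}\qquad (w<i\leq e-w).$$
Taking $i=w+1$ and $i=e-w$, we see that (\ref{ends}) holds up to an error $O(Hv/e)$. We also see that $h_i-h_{i-1}=O(H/e)$ in this range. Therefore the right-hand side of (\ref{main}), which we call $J_i$, is $O(H)$.

The quantity $d-2i$ in (\ref{second}) is unchanged when $(d,i)=(e,i)$ is replaced by $(e-2v,i-v)$. So the claim gives
$$h_{i+1}-2h_i+h_{i-1}\leq \frac{J_i}{(i-v+1)(e-v-i+k)}\qquad (w<i<e-w).$$
Multiplying by $(i+1)(e-i+k)$, we find that the left-hand side of (\ref{main}) is at most $J_i+O(Hv/e)$.

Adding $N$ to $h$ does not change the left-hand sides of (\ref{main}) and (\ref{ends}), and it increases their right-hand sides by at least $kN\geq k\delta H$. This exceeds the errors if $c$ is small enough.

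\smallskip
2). Extend $h$ to a $k$-concave vector $g$ by (\ref{extend}); its entries lie in $[0,H]$. Put $d=e-1$ and $f_i=\lfloor g_{i+1}\rfloor +N$ for $0\leq i\leq d$. The vector $(g_1,\dots,g_e)$ is $k$-concave, by Lemma 2.2, $iv)$. Hence, by Definition-Remark 2.3, $f-\delta H/4$ is $k$-concave if $C$ is large. Apply Proposition 4.2 with $\varepsilon /2$, $\delta /8$ and $2H$ in place of $\varepsilon $, $\delta $ and $H$. For large $e$, the degrees $i+1$ covered by the proposition include $w,\dots,e-w$, so $L$ attains $h+N$.

\smallskip
3). Now $g$ is symmetric. Put $d=e-2$ and $u_i=\lfloor g_{i+1}\rfloor +N-\eta $ for $0\leq i\leq d$, where $\eta \in \{0,1\}$ makes the middle entry, if there is one, even. Let $f$ be the half of $u$, as in the proof of Corollary 3.2. The vector $(g_1,\dots,g_{e-1})$ is $k$-concave and $N/2\geq \delta H/2$. Hence $f-\delta H/4$ is again $k$-concave if $C$ is large, and Proposition 4.2 applies as in 2).

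Apply Proposition 2.7, $ii)$ to the resulting algebra $L$, followed by $iii)$ if $\eta =1$. We obtain a Gorenstein algebra of socle degree $e$. For $w\leq j\leq e-w$, its dimension in degree $j$ is
$$f_{j-1}+f_{e-j-1}+\eta =u_{j-1}+\eta =h_j+N.$$
Its embedding dimension is $\dim L_1+\dim L_{e-1}+\eta $, which is bounded in terms of $k$, $\varepsilon $ and $\delta $.\qed

\section{Arbitrary socle degrees: the possible shapes}

We finish by specializing to $h$-vectors which follow a fixed profile. Here we can prescribe all the entries, no constant has to be added, and the socle may lie in several degrees.

Let $\gamma >2$ be a real number which is not an integer, and let $k=\lfloor \gamma \rfloor $. Fix $0=\tau_0<\tau_1<\dots<\tau_m=1$. For $j=1,\dots,m$, let $\varphi_j$ be a positive $C^2$ function on $[\tau_{j-1},\tau_j]$, and assume that $\varphi_j(\tau_j)>\varphi_{j+1}(\tau_j)$ for $j<m$. Put $e_j=\lfloor \tau_je\rfloor $, and define $h(e)=(1,h_1,\dots,h_e)$ by
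$$h_i=\lfloor e^{\gamma }\varphi_j(i/e)\rfloor \qquad (e_{j-1}<i\leq e_j).$$
Consider, for $j=1,\dots,m$, the conditions
\begin{equation}\label{ode}
x(\tau_j-x)\varphi_j''\leq (k-1)\bigl(k\varphi_j+(\tau_j-2x)\varphi_j'\bigr)\quad \text{on }[\tau_{j-1},\tau_j],
\end{equation}
\begin{equation}\label{growth}
\tau_{j-1}\,\varphi_j'(\tau_{j-1})\leq k\,\varphi_j(\tau_{j-1}).
\end{equation}
Notice that (\ref{growth}) always holds strictly for $j=1$.

\hd{Theorem 5.1.} With the above notation:
\begin{itemize}
\item[1).] Suppose that, for infinitely many $e$, $h(e)$ is the $h$-vector of an algebra whose socle lies in the degrees $e_1,\dots,e_m$. Then (\ref{ode}) and (\ref{growth}) hold.
\item[2).] Suppose that all the inequalities (\ref{ode}) and (\ref{growth}) are strict. Then, for all large $e$, $h(e)$ is the $h$-vector of an algebra whose socle-vector is non-zero exactly in the degrees $e_1,\dots,e_m$.
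\item[3).] If $m=1$ and $\varphi_1(x)=\varphi_1(1-x)$, then 1) and 2) also hold for Gorenstein algebras and the vector $(1,h_1,\dots,h_{e-1},1)$.
\end{itemize}

\hd{Proof.} Let $\Lambda_j(x)$ be the right-hand side of (\ref{ode}) minus its left-hand side. Suppose that $i-1$, $i$ and $i+1$ lie in $(e_{j-1},e_j]$. Evaluate (\ref{second}) on $(h_{i-1},h_i,h_{i+1})$, with $d=e_j+O(1)$ and index $i+O(1)$. By Taylor's formula, the result is
\begin{equation}\label{taylor}
e^{\gamma }\bigl(\Lambda_j(i/e)+o(1)\bigr),
\end{equation}
uniformly in $i$; the rounding contributes only $O(e^2)$. This remains true if we add a constant $o(e^{\gamma })$ to the three entries.

\smallskip
1). Fix $j$, a point $x\in (\tau_{j-1},\tau_j)$, and $0<\delta <1$. Take the level quotient of the algebra in degree $e_j$ (Remark 2.5). Its $h$-vector agrees with $h(e)$ in the degrees $e_{j-1}+1,\dots,e_j$. For large $e$ its entries are at most $H=\Phi e^{\gamma }$, where $\Phi $ is the largest value of the functions $\varphi_l$.

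Since $k<\gamma <k+1$, Theorem 4.1, 1) applies to this quotient for large $e$. We take $N=\lceil \delta H\rceil $, and $\varepsilon $ so small that $\varepsilon <x/\tau_j<1-\varepsilon $. At $i=\lfloor xe\rfloor $, (\ref{main}) and (\ref{taylor}) give $\Lambda_j(x)\geq -k(k-1)\delta \Phi $. By (\ref{extend}) and Lemma 2.2, $iii)$, we also have $i(h_i-h_{i-1})\leq k(h_{i-1}+N)$, whence $x\varphi_j'(x)\leq k(\varphi_j(x)+\delta \Phi )$. Let $\delta $ tend to 0, and use continuity at the endpoints.

\smallskip
2). Let $N=\lceil Ce^k\rceil $, where $C$ is large in terms of $k$ and $m$; thus $N=o(e^{\gamma })$. Put $u_i=h_i-(m-j+1)N$ for $e_{j-1}<i\leq e_j$. Put also $\alpha_j=u_{e_j+1}/p(e_j)$ for $0\leq j<m$, and $\alpha_m=0$. For $j=1,\dots,m$, define a vector $g^j=(g_1^j,\dots,g_{e_j}^j)$ by
$$g_i^j=\begin{cases}(\alpha_{j-1}-\alpha_j)\,p(i-1)&\text{if }i\leq e_{j-1}+1,\\ u_i-\alpha_j\,p(i-1)&\text{if }i\geq e_{j-1}+1.\end{cases}$$
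The two formulas agree for $i=e_{j-1}+1$, and $\sum_{l\geq j}g_i^l=u_i$ for $e_{j-1}<i\leq e_j$.

\sub{Claim.} For large $e$, each $g^j$, indexed from 0, is $k$-concave.

\sub{Proof of claim.} We check the inequality centered at the entry $g_i^j$. For $i\leq e_{j-1}$ it is an equality, by (\ref{junction}). For $i=e_{j-1}+1$, again by (\ref{junction}), it reads $ku_i-i(u_{i+1}-u_i)\geq 0$, which follows from the strict form of (\ref{growth}). For $e_{j-1}+1<i<e_j$ the term $\alpha_jp(i-1)$ contributes nothing, and the inequality follows from (\ref{taylor}) and the strict form of (\ref{ode}). Finally, setting $\varphi_{m+1}=0$, we have
$$(k+1)g_{e_j}^j-g_{e_j-1}^j=ke^{\gamma }\bigl(\varphi_j(\tau_j)-\varphi_{j+1}(\tau_j)+o(1)\bigr)>0.$$
This proves the claim.

\smallskip
Round the $g^j$ to integer vectors $\bar g^j$, changing each entry by at most 1 and preserving the integer sums $u_i$. By Definition-Remark 2.3, $\bar g^j+\lfloor N/2\rfloor $ is $k$-concave. By Corollary 3.2, $(1,\bar g_1^j+N,\dots,\bar g_{e_j}^j+N)$ is then the $h$-vector of a level algebra of socle degree $e_j$. The fiber product of these $m$ algebras has $h$-vector $h(e)$ and the required socle, by Proposition 2.7, $iv)$.

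\smallskip
3). The proof of 1) applies without change. Conversely, suppose that (\ref{ode}) is strict, and let $N$ be as in 2). For large $e$, the symmetric vector $(h_1-N,\dots,h_{e-1}-N)$ is $k$-concave: use (\ref{taylor}) at the inner entries, and $\varphi_1(0)>0$ at the two ends. Corollary 3.2 completes the proof.\qed

\hd{Example 5.2.} Let $m=1$ and $\varphi_1(x)=1+\lambda (1-2x)^2$, with $\lambda >0$. The corresponding vectors have a valley in the middle. With $s=(1-2x)^2$, condition (\ref{ode}) becomes
$$2\lambda (1-s)\leq (k-1)\bigl(k+(k-4)\lambda s\bigr)\qquad (0\leq s\leq 1).$$
Checking $s=0$ and $s=1$, we see that it holds if and only if $\lambda \leq \binom{k}{2}$, and strictly if and only if $\lambda <\binom{k}{2}$. Hence, for large $e$, the numbers
$$h_i=\bigl\lfloor e^{\gamma }\bigl(1+\lambda (1-2i/e)^2\bigr)\bigr\rfloor \qquad (0<i<e)$$
are the inner entries of a Gorenstein $h$-vector if $\lambda <\binom{k}{2}$, and they are not if $\lambda >\binom{k}{2}$. For instance, the profile with $\lambda =2$ is Gorenstein for $\gamma =3.01$, but not for $\gamma =2.99$.

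\hd{Remark 5.3.} For $k\geq 3$, the order of the constant in Corollary 3.2 cannot be lowered. Take $\varphi_1$ as in Example 5.2, with $\binom{k-1}{2}<\lambda <\binom{k}{2}$, and fix $\theta >0$. For large $e$, the vector with entries $\lfloor \theta e^k\varphi_1(i/e)\rfloor $, $0<i<e$, is symmetric and $k$-concave, since the rounding contributes $O(e^2)=o(e^k)$ to (\ref{second}).

In the middle degree, however, this vector violates the inequality (\ref{main}) for $k-1$ by $\bigl(2\lambda -(k-1)(k-2)+o(1)\bigr)\theta e^k$. Apply Theorem 4.1, 1) with $k-1$ in place of $k$, with $\varepsilon =1/4$, and with $H=(2+\lambda )\theta e^k$. Choosing first $\delta $ and then $\theta $ small, we conclude that no constant $o(e^k)$ can turn these entries into those of a level or Gorenstein $h$-vector.

\section*{References}

{\parindent=0pt \parskip=3pt

$[BI]$ D. Bernstein and A. Iarrobino: {\it A nonunimodal graded Gorenstein Artin algebra in codimension five}, Comm. Algebra, 20, 2323--2336, 1992.

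$[Bo1]$ M. Boij: {\it Graded Gorenstein Artin algebras whose Hilbert functions have a large number of valleys}, Comm. Algebra, 23, 97--103, 1995.

$[Bo2]$ M. Boij: {\it Artin level modules}, J. Algebra, 226, 361--374, 2000.

$[BS]$ M. Boij and J. S\"oderberg: {\it Graded Betti numbers of Cohen--Macaulay modules and the multiplicity conjecture}, J. London Math. Soc., 78, 85--106, 2008.

$[Ca]$ G. Caviglia: {\it A theorem of Eakin and Sathaye and Green's hyperplane restriction theorem}, arXiv:math/0510397.

$[CI]$ Y.H. Cho and A. Iarrobino: {\it Inverse systems of zero-dimensional schemes in ${\bf P}^n$}, J. Algebra, 366, 42--77, 2012.

$[EaS]$ P. Eakin and A. Sathaye: {\it Prestable ideals}, J. Algebra, 41, 439--454, 1976.

$[ES]$ D. Eisenbud and F.-O. Schreyer: {\it Betti numbers of graded modules and cohomology of vector bundles}, J. Amer. Math. Soc., 22, 859--888, 2009.

$[FL]$ R. Fr\"oberg and D. Laksov: {\it Compressed algebras}, Lecture Notes in Math., 1092, 121--151, Springer, 1984.

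$[GHMS]$ A.V. Geramita, T. Harima, J. Migliore and Y.S. Shin: {\it The Hilbert function of a level algebra}, Mem. Amer. Math. Soc., 186, no. 872, 2007.

$[GHS]$ A.V. Geramita, T. Harima and Y.S. Shin: {\it An alternative to the Hilbert function for the ideal of a finite set of points in ${\bf P}^n$}, Illinois J. Math., 45, 1--23, 2001.

$[GMR]$ A.V. Geramita, P. Maroscia and L.G. Roberts: {\it The Hilbert function of a reduced $k$-algebra}, J. London Math. Soc., 28, 443--452, 1983.

$[Ha]$ T. Harima: {\it Characterization of Hilbert functions of Gorenstein Artin algebras with the weak Stanley property}, Proc. Amer. Math. Soc., 123, 3631--3638, 1995.

$[HT]$ L.T. Hoa and N.V. Trung: {\it Borel-fixed ideals and reduction number}, J. Algebra, 270, 335--346, 2003.

$[Ia]$ A. Iarrobino: {\it Compressed algebras: Artin algebras having given socle degrees and maximal length}, Trans. Amer. Math. Soc., 285, 337--378, 1984.

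$[MNZ]$ J. Migliore, U. Nagel and F. Zanello: {\it Bounds and asymptotic minimal growth for Gorenstein Hilbert functions}, J. Algebra, 321, 1510--1521, 2009.

$[So]$ J. S\"oderberg: {\it Graded Betti numbers and $h$-vectors of level modules}, arXiv:math/0612047.

$[St]$ R. Stanley: {\it Hilbert functions of graded algebras}, Adv. Math., 28, 57--83, 1978.

$[Za]$ F. Zanello: {\it Extending the idea of compressed algebra to arbitrary socle-vectors, II: cases of non-existence}, arXiv:math/0411563.

}

\end{document}
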